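\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\hs}[1]{\lVert #1 \rVert_{\mathrm{HS}}}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\what}[1]{\widehat{#1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Orthogonality of Mat\'ern fields on arbitrary bounded sets]{Packing numbers decide orthogonality of Mat\'ern fields on arbitrary bounded sets in $\mathbb{R}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider two stationary Mat\'ern Gaussian fields with the same smoothness $\nu$, the same microergodic parameter $m=\sigma^2\alpha^{2\nu}$, and different range parameters $\alpha$. Their laws on a bounded set are equivalent when $d\le3$ (Zhang \cite{Zhang}). They are mutually singular when $d>4$ (Anderes \cite{Anderes}) and when $d=4$ (Pillai \cite{Pillai}), provided that the observations are dense in an open set.

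We remove the density assumption and find the exact condition that replaces it. For every $d$ and every bounded $S\subset\R^d$, the two laws on $S$ are mutually singular if
\[
\int_0^1 N(S,\varepsilon)\,\varepsilon^3\,d\varepsilon=\infty,
\]
where $N(S,\varepsilon)$ is the packing number of $S$, and they are equivalent otherwise. Models that differ in $m$ or $\nu$ are singular on every bounded infinite set, which completes the classification. In $\R^4$, a single convergent sequence of sites can identify the range.

The proof rests on a two-sided bound for the relative eigenvalues of two covariance matrices, uniform over all finite designs. The bound also shows that, for known $\nu$, the minimax squared error for the range on any finite design is of the order of the reciprocal of the integral above, and that maximum likelihood attains it.
\end{abstract}
\maketitle

\section{Introduction}

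Let $Y=\{Y(t):t\in\R^d\}$ be a centered stationary Gaussian field, with covariance $K$ and spectral density $f$ related by
\[
K(h)=(2\pi)^{-d}\int_{\R^d}e^{i\xi\cdot h}f(\xi)\,d\xi .
\]
The standard parametric model in spatial statistics is the Mat\'ern family \cite{Stein}. With variance $\sigma^2>0$, range parameter $\alpha>0$ and smoothness $\nu>0$, it is given by
\begin{equation}\label{eq:matern}
f(\xi)=C_{d,\nu}\,m\,(\alpha^2+|\xi|^2)^{-p},\qquad m:=\sigma^2\alpha^{2\nu},\qquad p:=\nu+\frac d2,
\end{equation}
where $C_{d,\nu}>0$ is chosen so that $K(0)=\sigma^2$. The \emph{microergodic parameter} $m$ fixes the size of the spectral tail. Once $m$ is fixed, $\alpha$ affects the tail only at relative order $|\xi|^{-2}$.

\subsection{Fixed-domain asymptotics and the observation set}

Suppose that one realization of $Y$ is recorded on a bounded set $S$. Two parameter values can be told apart without error exactly when their laws on $S$ are mutually singular.

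For $d\le3$ and a common $\nu$, Zhang \cite{Zhang} proved that the laws on a bounded infinite set are equivalent if and only if the values of $m$ agree. In higher dimensions $\alpha$ becomes identifiable. Anderes \cite{Anderes} proved this for $d>4$ using increments on lattices, and Pillai \cite{Pillai} proved it for $d=4$ using localized Fourier coefficients. Both arguments need observations that fill an open set.

Some condition on $S$ is needed when $d\ge4$, because Zhang's theorem applies to any $S$ inside a three-dimensional plane. The question is therefore which sets identify the range. The results above say nothing about nowhere dense sets of positive volume, curved submanifolds, fractals, or designs that concentrate near a point.

\subsection{Our contribution}

We answer the question for every bounded set. Call a set \emph{$\varepsilon$-separated} if its distinct points are at distance at least $\varepsilon$. Let $N(S,\varepsilon)$ be the largest size of an $\varepsilon$-separated subset of $S$, and put
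\begin{equation}\label{eq:L}
L(S):=4\int_0^1N(S,\varepsilon)\,\varepsilon^3\,d\varepsilon .
\end{equation}
Theorem~\ref{thm:main} states that every bounded infinite set identifies $m$ and $\nu$, and that it identifies $\alpha$ if and only if $L(S)=\infty$. The criterion involves neither the parameters nor the ambient dimension. A dense subset of a bounded domain in $\R^4$ has $N(S,\varepsilon)\asymp\varepsilon^{-4}$, so the main theorem of \cite{Pillai} is one case in which \eqref{eq:L} diverges. Theorem~\ref{thm:general} gives the corresponding criterion for other spectral densities with polynomial tails.

The quantity $L$ also measures the information in a finite sample. For a finite design $F$, the symmetrized Kullback--Leibler divergence between two models with equal $m$ and $\nu$ is of order $(\alpha_1^2-\alpha_2^2)^2L(F)$. When $\nu$ is known, Theorem~\ref{thm:mle} shows that the maximum likelihood estimator of $\alpha^2$ attains the minimax rate $L(F)^{-1/2}$, and that it is asymptotically normal whenever $L(F)\to\infty$. No regularity of the design is assumed.

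\subsection{Idea of the proof}

On a general set there are no Fourier coefficients or lattice increments to work with. Instead we take a finite $F\subset S$ and diagonalize the two covariance matrices simultaneously. This gives linear combinations of the data that are independent under both models, with variance $1$ under the first and $1+\delta_k$ under the second. The laws on $S$ are singular exactly when $\sum_k\delta_k^2$ is unbounded as $F$ grows.

We do not compute these combinations. Each $\delta_k$ is a weighted average of $f_2/f_1-1$, a function of constant sign and of size $(1+|\xi|^2)^{-1}$. By the min--max principle, it suffices to count the independent combinations that live at frequencies up to $1/\varepsilon$. We show that there are about $N(F,\varepsilon)$ of them. A combination supported on an $\varepsilon$-separated set draws half of its variance from frequencies $|\xi|\le C/\varepsilon$, which gives the lower bound. For the upper bound, $O(N(F,\varepsilon))$ linear conditions make a combination orthogonal to all splines of mesh $\varepsilon$. Its low frequencies are then controlled by their aliases at high frequencies. Thus about $N(F,\varepsilon)$ of the numbers $|\delta_k|$ exceed $\varepsilon^2$, and summing their squares gives \eqref{eq:L}.

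\subsection{Related work}

The closest result after \cite{Pillai} is that of Castruccio \cite[Theorem~1]{Castruccio}. For spectral densities with a power-law expansion, he shows that a bounded set with nonempty interior identifies exactly the coefficients of relative order at most $d/2$. On such sets, square integrability of $f_2/f_1-1$ is a classical sufficient condition for equivalence \cite{SY}. Its necessity for differences of constant sign is attributed in \cite{Castruccio} to Krasnitskii. Corollary~\ref{cor:jet} extends the isotropic case of Castruccio's theorem to all bounded sets, with the threshold $d/2$ replaced by a packing condition. His theorem also allows differences whose sign depends on the direction. We do not treat these, and Section~\ref{sec:examples} shows that packing numbers cannot decide that case. Bolin and Kirchner \cite{BK} found the threshold four for Whittle--Mat\'ern fields defined by an elliptic operator on a domain.

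On estimation, Wang and Loh \cite{WL} and Kaufman and Shaby \cite{KS} study the likelihood estimator of $m$ for general designs in $d\le3$, where upper bounds on the $|\delta_k|$ suffice. Loh, Sun and Wen \cite{LSW} use quadratic variations on three classes of space-filling designs. Castruccio \cite{Castruccio} gives asymptotically normal estimators of the range from continuous or gridded data, also with unknown smoothness. He reports concurrent work of Qaqish and coauthors on maximum likelihood with measurement error. Simas and Wallin \cite{SW} treat the joint likelihood of scale and smoothness on grids. Theorem~\ref{thm:mle} assumes known smoothness and exact observations. Within that setting it gives matching upper and lower bounds for each individual design.

Our two analytic lemmas adapt known tools. Lemma~\ref{lem:lower} is a Bernstein inequality of the type proved by Narcowich, Ward and Wendland \cite{NWW}; see also \cite[Lemma~2]{HR}. Lemma~\ref{lem:upper} is a dual form of the Fourier argument of Strang and Fix \cite{SF} for spline approximation. Counting eigenvalues by piecewise polynomial approximation goes back to Birman and Solomyak \cite{BS}, and Triebel \cite{Triebel} develops related spectral estimates on regular fractals. We prove both lemmas in full. To our knowledge, the resulting criterion for arbitrary sets and the rates for arbitrary designs are new.

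\subsection{Organization of the paper}

The classification is stated in Section~\ref{sec:main}, and Section~\ref{sec:geometry} works out its geometric meaning. Section~\ref{sec:finite} reduces it to finite designs. Sections~\ref{sec:lower}--\ref{sec:eigen} prove the eigenvalue bounds, and Section~\ref{sec:proof} deduces the classification. Section~\ref{sec:mle} concerns estimation.

We write $\jb{\xi}=(1+|\xi|^2)^{1/2}$ and $\what g(\xi)=\int e^{-i\xi\cdot t}g(t)\,dt$, and $\hs{\cdot}$ is the Hilbert--Schmidt norm. The notation $x\lesssim y$ means $x\le Cy$, and $x\asymp y$ means $x\lesssim y\lesssim x$. Constants may depend on $d$ and on the spectral densities. In the estimates for finite designs, they depend on the design at most through a bound on its diameter.

\section{Main Results}\label{sec:main}

For $j=1,2$, let $Y_j$ be a centered stationary Gaussian field on $\R^d$ with spectral density $f_j$. For nonempty $S\subset\R^d$, let $\PP_j^S$ be the law of $\{Y_j(t):t\in S\}$ on the product sigma-field of $\R^S$. For the densities considered here, the two laws on a finite set are nondegenerate and hence equivalent.

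\begin{theorem}\label{thm:main}
Let $d\ge1$, let $S\subset\R^d$ be bounded and infinite, and let $f_j$ be the Mat\'ern density \eqref{eq:matern} with parameters $(m_j,\alpha_j,\nu_j)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $(m_1,\nu_1)\ne(m_2,\nu_2)$, then $\PP_1^S\perp\PP_2^S$.
\item If $(m_1,\nu_1)=(m_2,\nu_2)$ and $\alpha_1\ne\alpha_2$, then
\[
\PP_1^S\perp\PP_2^S\quad\Longleftrightarrow\quad\int_0^1N(S,\varepsilon)\,\varepsilon^3\,d\varepsilon=\infty .
\]
When the integral is finite, the two laws are equivalent.
\end{enumerate}
\end{theorem}

The same statement holds for the laws of the continuous versions on $C(\overline S)$, since evaluations at points of $S$ generate the Borel sigma-field of that space.

For the general result, set
\[
L_q(S):=q\int_0^1N(S,\varepsilon)\,\varepsilon^{q-1}\,d\varepsilon\quad(q>0),\qquad L_0(S):=\#S,
\]
so that $L=L_4$. Here $\#S=\infty$ when $S$ is infinite.

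\begin{theorem}\label{thm:general}
Let $S\subset\R^d$ be bounded and nonempty, and let $p>d/2$ and $\gamma\ge0$. Assume that
\[
f_1(\xi)\asymp f_2(\xi)\asymp\jb{\xi}^{-2p},\qquad |f_2(\xi)-f_1(\xi)|\lesssim\jb{\xi}^{-2p-\gamma}\qquad(\xi\in\R^d).
\]
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $L_{2\gamma}(S)<\infty$, then $\PP_1^S$ and $\PP_2^S$ are equivalent.
\item If $L_{2\gamma}(S)=\infty$, and one of the functions $\pm(f_2-f_1)$ is $\gtrsim\jb{\xi}^{-2p-\gamma}$ outside some ball, then $\PP_1^S\perp\PP_2^S$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:jet}
Let $S$ be bounded and nonempty, and let $f_j\asymp\jb{\xi}^{-2p}$ with $p>d/2$. Suppose that, as $|\xi|\to\infty$,
\[
f_j(\xi)=\sum_{i=0}^{s}c_{j,i}\,|\xi|^{-2p-\gamma_i}+O\bigl(|\xi|^{-2p-\gamma_{s+1}}\bigr),
\]
where $0=\gamma_0<\dots<\gamma_{s+1}$ and $\gamma_{s+1}>d/2$. If $c_{1,i}=c_{2,i}$ for every $i$ with $L_{2\gamma_i}(S)=\infty$, then $\PP_1^S$ and $\PP_2^S$ are equivalent. Otherwise they are mutually singular.
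\end{corollary}

\section{Packing radii and the critical dimension}\label{sec:geometry}

\subsection{Packing radii}

For integers $1\le k\le\#S$, define
\[
e_k=e_k(S):=\sup\{\varepsilon\in(0,1]:N(S,\varepsilon)\ge k\}.
\]
Thus $1=e_1\ge e_2\ge\dots>0$. We will often use the fact that $S$ is covered by $N(S,\varepsilon)$ balls of radius $\varepsilon$, namely those centered at the points of a largest $\varepsilon$-separated subset.

\begin{lemma}\label{lem:packing}
Let $S\subset\R^d$ be nonempty, with diameter at most $R$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $q\ge0$ we have $L_q(S)=\sum_ke_k^q=\sup_FL_q(F)$, where $F$ runs over the nonempty finite subsets of $S$.
\item We have $e_k\le(1+2R)k^{-1/d}$. In particular, $L_q(S)<\infty$ for $q>d$.
\item If $t\ge1$ and $te_j\le1$, then $e_i\ge te_j$ for $i=\lceil(3t)^{-d}j\rceil$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The case $q=0$ is clear. For all but countably many $\varepsilon\in(0,1)$ we have $N(S,\varepsilon)=\#\{k:e_k>\varepsilon\}$, and integration gives the first equality. Clearly $e_k(F)\le e_k(S)$. Conversely, take finitely many indices $k$ and numbers $0<\varepsilon_k<e_k(S)$. For each, choose an $\varepsilon_k$-separated set of $k$ points in $S$. The union $F$ of these sets has $e_k(F)\ge\varepsilon_k$, which gives the second equality.

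(b) By comparing volumes, a ball of radius $\rho$ contains at most $(1+2\rho/\varepsilon)^d$ points of an $\varepsilon$-separated set. Hence $k\le((1+2R)/\varepsilon)^d$ for every $\varepsilon<e_k$.

(c) Cover $S$ by $N(S,t\varepsilon)$ balls of radius $t\varepsilon$. The same volume bound gives $N(S,\varepsilon)\le(3t)^dN(S,t\varepsilon)$. For $\varepsilon<e_j$ it follows that $N(S,t\varepsilon)\ge i$, so $e_i\ge t\varepsilon$.
\end{proof}

\subsection{Which sets identify the range}\label{sec:examples}

The dimension that matters is the upper Minkowski dimension of the observation set,
\[
\overline{\dim}\,S:=\limsup_{\varepsilon\to0}\frac{\log N(S,\varepsilon)}{\log(1/\varepsilon)} .
\]

\begin{corollary}\label{cor:geometry}
In the setting of Theorem~\ref{thm:main}\textup{(ii)}, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The laws are equivalent if $\overline{\dim}\,S<4$ and singular if $\overline{\dim}\,S>4$.
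\item They are singular if $\overline S$ has positive four-dimensional Hausdorff measure.
\item If $\overline S$ is a compact $C^1$ submanifold of dimension $k$, they are singular if and only if $k\ge4$.
\item If $d=4$ and $V(\varepsilon)$ is the volume of the $\varepsilon$-neighborhood of $S$, they are singular if and only if $\int_0^1V(\varepsilon)\,\varepsilon^{-1}d\varepsilon=\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\overline{\dim}\,S<4$, then $N(S,\varepsilon)\lesssim\varepsilon^{-s}$ for some $s<4$, so $L(S)<\infty$. Monotonicity of $N$ gives $L(S)\ge\varepsilon^4N(S,\varepsilon)$ for $\varepsilon\le1$, and the right side is unbounded if $\overline{\dim}\,S>4$. This proves (a). In (b), $\overline S$ is covered by $N(S,\varepsilon)$ closed balls of radius $\varepsilon$, so $\liminf_{\varepsilon\to0}\varepsilon^4N(S,\varepsilon)>0$ and $L(S)=\infty$. Part (c) follows from (a) and (b). For (d), the $\varepsilon$-neighborhood contains $N(S,\varepsilon)$ disjoint open balls of radius $\varepsilon/2$ and is covered by as many balls of radius $2\varepsilon$. Hence $V(\varepsilon)\asymp\varepsilon^4N(S,\varepsilon)$.
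\end{proof}

At dimension four both outcomes occur, even for convergent sequences. For $\beta>0$ let
\[
S_\beta:=\bigcup_{j\ge1}\bigl\{x\in2^{-j}\Z^4:|x|\le j^{-\beta/4}\bigr\}.
\]
This is a countable compact set whose only accumulation point is the origin. Its $j$th layer is $2^{-j}$-separated and has $\asymp2^{4j}j^{-\beta}$ points, with constants depending on $\beta$. The earlier layers together have $O(2^{4j}j^{-\beta})$ points, and the later layers lie in the ball of radius $j^{-\beta/4}$. Therefore
\[
N(S_\beta,2^{-j})\asymp2^{4j}j^{-\beta},\qquad L(S_\beta)\asymp\sum_{j\ge1}j^{-\beta}.
\]
Every $S_\beta$ has Minkowski dimension four, and it identifies the range if and only if $\beta\le1$.

Finally, distances within $S$ cannot decide the question when the sign of $f_2-f_1$ depends on the direction. Let $K$ be a Mat\'ern covariance on $\R^2$, and compare $K(h_1,h_2)$ with $K(h_1,2h_2)$. The laws coincide on a horizontal unit segment. On a vertical unit segment they are one-dimensional Mat\'ern laws with different values of $m$, so they are singular.

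\section{Finite designs and relative eigenvalues}\label{sec:finite}

Let $F\subset\R^d$ have $n$ points. For $w\in\R^F$ and $s>d/2$, put
\[
\what w(\xi):=\sum_{x\in F}w_xe^{-i\xi\cdot x},\qquad
\norm{w}_s^2:=\int_{\R^d}|\what w(\xi)|^2\jb{\xi}^{-2s}\,d\xi .
\]
For a real integrable function $g$, let $\Sigma_g$ be the symmetric matrix determined by
\begin{equation}\label{eq:form}
w^\top\Sigma_gw=(2\pi)^{-d}\int_{\R^d}|\what w(\xi)|^2g(\xi)\,d\xi .
\end{equation}
If $g>0$, then $\Sigma_g$ is positive definite, because distinct exponentials are linearly independent. The covariance matrix of $Y_j$ on $F$ is $\Sigma_{f_j}$.

Fix a positive density $f_1$ and define
\[
T_g:=\Sigma_{f_1}^{-1/2}\Sigma_g\Sigma_{f_1}^{-1/2}.
\]
The map $g\mapsto T_g$ is linear and order preserving. Moreover,
\begin{equation}\label{eq:domination}
|g|\le\tilde g\quad\Longrightarrow\quad\hs{T_g}\le\hs{T_{\tilde g}} .
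\end{equation}
Indeed, \eqref{eq:form} gives $|v^\top T_gv|\le v^\top T_{\tilde g}v$ for every $v$. Square this inequality and sum over an orthonormal eigenbasis of $T_g$.

Let $\delta_1,\dots,\delta_n$ be the eigenvalues of $T_{f_2-f_1}$, so that $T_{f_2}$ has eigenvalues $1+\delta_k$. The sum of the two Kullback--Leibler divergences between $\PP_1^F$ and $\PP_2^F$ is
\begin{equation}\label{eq:J}
J(F)=\frac12\sum_{k=1}^n\frac{\delta_k^2}{1+\delta_k}.
\end{equation}
We use the Feldman--H\'ajek dichotomy in H\'ajek's form \cite{Hajek}; see also \cite[Chapter~III]{IR}.

\begin{proposition}[H\'ajek]\label{prop:hajek}
Two Gaussian laws on $\R^S$ are equivalent if the symmetrized divergences $J(F)$ of their marginals are bounded over all finite $F\subset S$. Otherwise they are mutually singular.
\end{proposition}

If $f_1\asymp f_2$, then \eqref{eq:form} gives $1+\delta_k\asymp1$ uniformly in $k$ and $F$. In that case
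\begin{equation}\label{eq:JHS}
J(F)\asymp\hs{T_{f_2-f_1}}^2 .
\end{equation}

\section{Separated sites and low frequencies}\label{sec:lower}

In this section and the next, $p>d/2$ and $\gamma\ge0$ are fixed, and all constants depend only on $(d,p,\gamma)$.

\begin{lemma}\label{lem:lower}
Let $0<\varepsilon\le1$. If $w\in\R^F$ is supported on an $\varepsilon$-separated set, then
\[
\norm{w}_{p+\gamma/2}^2\gtrsim\varepsilon^\gamma\norm{w}_p^2 .
\]
\end{lemma}

\begin{proof}
Fix a smooth $\chi\ge0$ with integral one and compact support in the open ball of radius $1/2$ about the origin. For $0<\tau\le\varepsilon$, the functions $\tau^{-d}\chi((\cdot-x)/\tau)$ with $w_x\ne0$ have disjoint supports. Writing $|w|^2=\sum_xw_x^2$, Plancherel's theorem gives
\begin{equation}\label{eq:plancherel}
\int_{\R^d}|\what w(\xi)|^2|\what\chi(\tau\xi)|^2\,d\xi=(2\pi)^d\tau^{-d}|w|^2\int_{\R^d}\chi^2 .
\end{equation}

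First take $\tau=\varepsilon$. Since $\what\chi$ decays rapidly and $\varepsilon\le1$, we have $|\what\chi(\varepsilon\xi)|^2\lesssim\jb{\varepsilon\xi}^{-2p}\le\varepsilon^{-2p}\jb{\xi}^{-2p}$. Therefore
\begin{equation}\label{eq:coeff}
|w|^2\lesssim\varepsilon^{d-2p}\norm{w}_p^2 .
\end{equation}

Next take $\tau=1/\rho$ with $\rho\ge1/\varepsilon$. For $|\eta|\le1$ we have $\operatorname{Re}\what\chi(\eta)\ge\cos(1/2)$, so \eqref{eq:plancherel} gives $\int_{|\xi|\le\rho}|\what w|^2\lesssim\rho^d|w|^2$. Summing over dyadic shells, and using $2p>d$ and \eqref{eq:coeff}, we obtain
\[
\int_{|\xi|>\rho}|\what w(\xi)|^2\jb{\xi}^{-2p}\,d\xi
\lesssim\sum_{i\ge0}(2^i\rho)^{d-2p}|w|^2
\lesssim(\varepsilon\rho)^{d-2p}\norm{w}_p^2 .
\]
Choose $\rho=C_0/\varepsilon$, with $C_0\ge1$ so large that the left side is at most $\frac12\norm{w}_p^2$. Then
\[
\norm{w}_{p+\gamma/2}^2\ge(1+\rho^2)^{-\gamma/2}\int_{|\xi|\le\rho}|\what w(\xi)|^2\jb{\xi}^{-2p}\,d\xi
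\gtrsim\varepsilon^\gamma\norm{w}_p^2 .\qedhere
\]
\end{proof}

\section{Splines and aliasing}\label{sec:upper}

The next lemma holds however tightly the points of $F$ cluster.

\begin{lemma}\label{lem:upper}
There is an integer $M=M(d,p,\gamma)$ with the following property. For every finite $F$ and every $0<\varepsilon\le1$, there is a subspace $W_\varepsilon\subset\R^F$ of codimension at most $MN(F,\varepsilon)$ such that
\[
\norm{w}_{p+\gamma/2}^2\lesssim\varepsilon^\gamma\norm{w}_p^2\qquad(w\in W_\varepsilon).
\]
\end{lemma}

\begin{proof}
Fix an integer $r>p+(d+\gamma)/2$; in particular $r\ge2$. Let $b$ be the convolution of $r$ copies of the indicator of $[-\frac12,\frac12]^d$. This B-spline is even, continuous and supported in $[-\frac r2,\frac r2]^d$, and
\[
\what b(\eta)=\prod_{i=1}^d\Bigl(\frac{\sin(\eta_i/2)}{\eta_i/2}\Bigr)^r .
\]
Define
\[
W_\varepsilon:=\Bigl\{w\in\R^F:\ \sum_{x\in F}w_x\,b(x/\varepsilon-z)=0\ \text{ for all }z\in\Z^d\Bigr\}.
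\]
Cover $F$ by $N(F,\varepsilon)$ balls of radius $\varepsilon$. The condition indexed by $z$ is vacuous unless $|y/\varepsilon-z|_\infty\le r/2+1$ for one of the centers $y$. The codimension is therefore at most $MN(F,\varepsilon)$, with $M=(r+3)^d$.

The Poisson summation formula gives, for $u,\eta\in\R^d$,
\[
\sum_{z\in\Z^d}b(u-z)e^{-i\eta\cdot z}=\sum_{\ell\in\Z^d}\what b(\eta+2\pi\ell)\,e^{-i(\eta+2\pi\ell)\cdot u}.
\]
The right side converges absolutely because $r\ge2$. Let $w\in W_\varepsilon$. Put $u=x/\varepsilon$ and $\eta=\varepsilon\xi$, multiply by $w_x$, and sum over $x\in F$. The result is
\begin{equation}\label{eq:alias}
\sum_{\ell\in\Z^d}\what b(\varepsilon\xi+2\pi\ell)\,\what w(\xi_\ell)=0,\qquad\xi_\ell:=\xi+2\pi\ell/\varepsilon .
\end{equation}

For $\eta\in[-\pi,\pi]^d$ and $\ell\ne0$, we have $\what b(\eta)\ne0$ and
\[
\frac{|\what b(\eta+2\pi\ell)|}{|\what b(\eta)|}
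=\prod_{i:\,\ell_i\ne0}\Bigl|\frac{\eta_i}{\eta_i+2\pi\ell_i}\Bigr|^r
\le\Bigl(\frac{|\eta|}{|\ell|_\infty}\Bigr)^r .
\]
For the inequality, note that $|\eta_i+2\pi\ell_i|\ge\pi|\ell_i|$. Every factor is thus at most one, and we keep only a factor with $|\ell_i|=|\ell|_\infty$.

Let $\xi\in Q:=[-\pi/\varepsilon,\pi/\varepsilon)^d$. Solving \eqref{eq:alias} for the term $\ell=0$ and applying Cauchy--Schwarz, we get
\[
|\what w(\xi)|^2\le|\varepsilon\xi|^{2r}\Bigl(\sum_{\ell\ne0}|\ell|_\infty^{2p-2r}\Bigr)\Bigl(\sum_{\ell\ne0}|\ell|_\infty^{-2p}|\what w(\xi_\ell)|^2\Bigr).
\]
The first sum is finite because $2r-2p>d$. Since $\jb{\xi_\ell}\lesssim|\ell|_\infty/\varepsilon$, we have $|\ell|_\infty^{-2p}\lesssim\varepsilon^{-2p}\jb{\xi_\ell}^{-2p}$. Since $|\varepsilon\xi|\le\pi\sqrt d$ and $2r\ge2p+\gamma$, we also have $|\varepsilon\xi|^{2r}\lesssim(\varepsilon\jb{\xi})^{2p+\gamma}$. Hence
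\[
|\what w(\xi)|^2\jb{\xi}^{-2p-\gamma}\lesssim\varepsilon^\gamma\sum_{\ell\ne0}|\what w(\xi_\ell)|^2\jb{\xi_\ell}^{-2p}\qquad(\xi\in Q).
\]
The cubes $Q+2\pi\ell/\varepsilon$ are disjoint, so the integral of the left side over $Q$ is $\lesssim\varepsilon^\gamma\norm{w}_p^2$. Outside $Q$ we have $\jb{\xi}^{-\gamma}\le\varepsilon^\gamma$, which gives the same bound for the rest of the integral.
\end{proof}

\section{Eigenvalue bounds for arbitrary designs}\label{sec:eigen}

\begin{proposition}\label{prop:eigen}
Let $p>d/2$ and $\gamma\ge0$, and suppose that $f_1\asymp\jb{\xi}^{-2p}$ and $g\asymp\jb{\xi}^{-2p-\gamma}$. For every $F\subset\R^d$ with $n$ points, the eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ of $T_g$ satisfy
\begin{equation}\label{eq:eigen}
e_k(F)^\gamma\lesssim\lambda_k\lesssim e_{\lceil k/M\rceil}(F)^\gamma\qquad(1\le k\le n),
\end{equation}
with $M$ as in Lemma~\ref{lem:upper}. Consequently,
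\begin{equation}\label{eq:HS}
\hs{T_g}^2\asymp L_{2\gamma}(F).
\end{equation}
The constants depend only on $(d,p,\gamma)$ and on the constants in the two hypotheses.
\end{proposition}

\begin{proof}
The $\lambda_k$ are the min--max values of the quotient
\[
\mathcal R(w):=\frac{w^\top\Sigma_gw}{w^\top\Sigma_{f_1}w}\asymp\frac{\norm{w}_{p+\gamma/2}^2}{\norm{w}_p^2}.
\]
If $\varepsilon<e_k$, then $F$ contains an $\varepsilon$-separated set of $k$ points. The vectors supported on it form a $k$-dimensional space, on which $\mathcal R\gtrsim\varepsilon^\gamma$ by Lemma~\ref{lem:lower}. Thus $\lambda_k\gtrsim\varepsilon^\gamma$, and we let $\varepsilon\uparrow e_k$.

For the upper bound put $j=\lceil k/M\rceil$. If $e_j=1$, the bound follows from $\mathcal R\lesssim1$. Otherwise let $e_j<\varepsilon\le1$, so that $N(F,\varepsilon)\le j-1$. By Lemma~\ref{lem:upper}, $\mathcal R\lesssim\varepsilon^\gamma$ on a subspace of codimension at most $M(j-1)\le k-1$. Thus $\lambda_k\lesssim\varepsilon^\gamma$, and we let $\varepsilon\downarrow e_j$.

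Each value of $\lceil k/M\rceil$ occurs at most $M$ times. Squaring \eqref{eq:eigen}, summing, and using Lemma~\ref{lem:packing}(a) gives \eqref{eq:HS}.
\end{proof}

\begin{corollary}\label{cor:KL}
Let $f_1,f_2$ be Mat\'ern densities with common $m$ and $\nu$, and let $a_j=\alpha_j^2$ lie in a compact interval $A\subset(0,\infty)$. For every finite $F$, the numbers $\delta_k$ have a common sign. When they are ordered by decreasing modulus,
\begin{equation}\label{eq:delta}
|a_1-a_2|\,e_k^2\lesssim|\delta_k|\lesssim|a_1-a_2|\,e_{\lceil k/M\rceil}^2 .
\end{equation}
Moreover $J(F)\asymp(a_1-a_2)^2L(F)$. The constants depend only on $(d,\nu,A)$.
\end{corollary}

\begin{proof}
The $\delta_k$ do not depend on $m$, so take $m=1$. We may assume $a_1\ne a_2$. Then
\[
g(\xi):=\frac{f_2(\xi)-f_1(\xi)}{a_1-a_2}=\frac{p\,C_{d,\nu}}{a_1-a_2}\int_{a_2}^{a_1}(a+|\xi|^2)^{-p-1}\,da\asymp\jb{\xi}^{-2p-2},
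\]
uniformly over $a_1,a_2\in A$. Apply Proposition~\ref{prop:eigen} with $\gamma=2$, and then \eqref{eq:JHS}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:general}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Write $h=f_2-f_1$ and $g_s=\jb{\xi}^{-2p-s}$, and let $F\subset S$ be finite.

(i) By \eqref{eq:JHS}, \eqref{eq:domination} and \eqref{eq:HS},
\[
J(F)\lesssim\hs{T_{g_\gamma}}^2\lesssim L_{2\gamma}(F)\le L_{2\gamma}(S)<\infty .
\]
Proposition~\ref{prop:hajek} gives equivalence.

(ii) After exchanging the models if necessary, we have $h\ge c\,g_\gamma$ outside a ball, for some $c>0$. On that ball $h$ and $g_\gamma$ are bounded, and $g_{\gamma+d}$ is bounded away from zero. Hence there is a constant $C$ such that $h+Cg_{\gamma+d}\ge c\,g_\gamma$ on all of $\R^d$. By \eqref{eq:domination}, the triangle inequality and \eqref{eq:HS},
\[
\hs{T_h}\ge c\,\hs{T_{g_\gamma}}-C\,\hs{T_{g_{\gamma+d}}}
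\ge c'L_{2\gamma}(F)^{1/2}-C'L_{2\gamma+2d}(S)^{1/2}.
\]
The last term is finite by Lemma~\ref{lem:packing}(b), whereas $\sup_FL_{2\gamma}(F)=\infty$ by Lemma~\ref{lem:packing}(a). By \eqref{eq:JHS}, $J(F)$ is unbounded, and Proposition~\ref{prop:hajek} gives singularity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (ii), Corollary~\ref{cor:KL} and Lemma~\ref{lem:packing}(a) show that $\sup_FJ(F)$ is finite exactly when $L(S)$ is finite. Now apply Proposition~\ref{prop:hajek}.

For (i), suppose first that $\nu_1=\nu_2$ and $m_1\ne m_2$. Then $f_2/f_1\to m_2/m_1\ne1$ as $|\xi|\to\infty$. Since $L_0(S)=\infty$, Theorem~\ref{thm:general}(ii) applies with $\gamma=0$.

If the smoothness parameters differ, we may assume $\nu_1<\nu_2$. Apply Proposition~\ref{prop:eigen} with $p=\nu_1+d/2$, $\gamma=2(\nu_2-\nu_1)$ and $g=f_2$, to a subset $F\subset S$ with $n$ points. By Lemma~\ref{lem:packing}(b), the smallest eigenvalue of $T_{f_2}$ is $\lesssim n^{-\gamma/d}$. The corresponding term of \eqref{eq:J} tends to infinity with $n$. Since $S$ is infinite, $J(F)$ is unbounded and the laws are singular.
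\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:jet}]
If all coefficients agree, apply Theorem~\ref{thm:general}(i) with $\gamma=\gamma_{s+1}$, using Lemma~\ref{lem:packing}(b). Otherwise let $i$ be the first index at which they differ. Then $f_2-f_1\sim(c_{2,i}-c_{1,i})|\xi|^{-2p-\gamma_i}$. By Theorem~\ref{thm:general}, the laws are singular if $L_{2\gamma_i}(S)=\infty$ and equivalent otherwise. In the latter case $L_{2\gamma_k}(S)<\infty$ for all $k\ge i$, because $L_q=\sum_ke_k^q$ is nonincreasing in $q$.
\end{proof}

\section{Estimating parameters via the exact likelihood}\label{sec:mle}

Pillai \cite{Pillai} asks whether a Whittle estimator recovers both $m$ and $\alpha$. We do not analyze that approximation, but we answer the corresponding question for the exact likelihood on every design.

Assume that $\nu$ is known. The unknown parameters are $m\in(0,\infty)$ and $a=\alpha^2\in A=[a_-,a_+]$, where $0<a_-<a_+<\infty$. The field is observed on a set $F$ of $n$ points with diameter at most $R$. Let $m\Gamma_a$ be the covariance matrix of the data. Let $(\what m,\what a)$ maximize the likelihood over $(0,\infty)\times A$, taking the smallest $\what a$ in case of ties. The Fisher information for $a$, with $m$ as a nuisance parameter, is
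\[
\mathcal I_F(a):=\frac12\tr\bigl[(\Gamma_a^{-1}\Gamma_a')^2\bigr]-\frac1{2n}\bigl[\tr(\Gamma_a^{-1}\Gamma_a')\bigr]^2,
\]
where primes denote derivatives in $a$. Constants in this section depend only on $(d,\nu,A,R)$.

\begin{theorem}\label{thm:mle}
In this setting the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every design $F$ and all $(m,a)\in(0,\infty)\times A$,
\[
\E_{m,a}(\what a-a)^2\lesssim\frac1{L(F)},\qquad\E_{m,a}\Bigl|\frac{\what m}{m}-1\Bigr|\lesssim\frac1{\sqrt n}.
\]
\item For every design $F$, every $m>0$ and every estimator $\tilde a$,
\[
\sup_{a\in A}\E_{m,a}(\tilde a-a)^2\gtrsim\frac1{L(F)} .
\]
\item Let $a\in(a_-,a_+)$. Along any sequence of designs of diameter at most $R$ with $L(F)\to\infty$, eventually $\mathcal I_F(a)\asymp L(F)$, and $\mathcal I_F(a)^{1/2}(\what a-a)$ converges in law to a standard normal variable.
\end{enumerate}
\end{theorem}

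The designs in (iii) need not be nested. By Lemma~\ref{lem:packing}, $L(F)\lesssim\sum_{k\le n}k^{-4/d}$, and regular grids attain this order. The best rate for the range over all $n$-point designs is therefore $(\log n)^{-1/2}$ when $d=4$, and $n^{2/d-1/2}$ when $d\ge5$. In particular, no other placement of the sites improves on the rates obtained for grids in \cite{Castruccio}.

A change in $m$ multiplies all relative eigenvalues by the same factor. The next lemma shows that this cannot hide a change in $a$.

\begin{lemma}\label{lem:spread}
Let $u_1\ge\dots\ge u_n$ have mean $\bar u$ and satisfy $c\,e_k^2\le u_k\le C\,e_{\lceil k/M\rceil}^2$, where $e_k=e_k(F)$ and $0<c\le C$. There are $n_0$ and $c'>0$, depending only on $(c,C,M,d,R)$, such that
\[
\sum_{k=1}^n(u_k-\bar u)^2\ge c'L(F)\qquad\text{whenever }n\ge n_0 .
\]
\end{lemma}

\begin{proof}
Put $t=(3C/c)^{1/2}$, $j=\lceil n/(2M)\rceil$ and $u_*=u_{\lceil n/2\rceil}$, so that $u_*\le Ce_j^2$. By Lemma~\ref{lem:packing}(b), there is $n_0$ such that $te_j\le1$ for $n\ge n_0$. With $i=\lceil(3t)^{-d}j\rceil$, Lemma~\ref{lem:packing}(c) then gives
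\[
u_i\ge c\,t^2e_j^2\ge3u_* .
\]
Here $i\ge\kappa n$, where $\kappa:=(3t)^{-d}/(2M)\le1/2$.

If $\bar u\ge2u_*$, then $u_k\le\bar u/2$ for all $k\ge\lceil n/2\rceil$. If $\bar u<2u_*$, then $u_k\ge3\bar u/2$ for all $k\le i$. In both cases $D:=\sum_k(u_k-\bar u)^2\ge\kappa n\bar u^2/4$. Hence
\[
c^2L(F)\le\sum_ku_k^2=D+n\bar u^2\le(1+4/\kappa)D .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mle}]
Write $L=L(F)$, so that $1\le L\le n$, and let $(m_0,a_0)$ be the true parameter.

\emph{Step 1: the profile likelihood.}
The data vector is $m_0^{1/2}\Gamma_{a_0}^{1/2}Z$, with $Z$ standard normal in $\R^n$. Define
\[
G_a:=\Gamma_{a_0}^{-1/2}\Gamma_a\Gamma_{a_0}^{-1/2},\qquad
\psi(a):=\frac1n\log\det G_a,\qquad
H_a:=e^{\psi(a)}G_a^{-1}.
\]
Then $G_{a_0}=H_{a_0}=I$ and $\det H_a=1$. For fixed $a$, the likelihood is maximized at $m=m_0Z^\top G_a^{-1}Z/n$. At this value, minus twice the log-likelihood equals $n\log(Z^\top H_aZ)$ plus a term free of $a$. Thus $\what a$ minimizes
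\[
\Phi(a):=Z^\top H_aZ=\varphi(a)+U(a),
\]
where $\varphi(a):=\tr H_a$ and $U(a)$ is centered.

\emph{Step 2: derivative bounds.}
The eigenvalues of $G_a$, and hence those of $H_a$, are $\asymp1$. The first three $a$-derivatives of $(a+|\xi|^2)^{-p}$ are $O(\jb{\xi}^{-2p-2})$. By \eqref{eq:form}, \eqref{eq:domination} and \eqref{eq:HS}, the bounds
\begin{equation}\label{eq:deriv}
\norm{B_a^{(i)}}_{\mathrm{op}}\lesssim1,\qquad\hs{B_a^{(i)}}\lesssim\sqrt L\qquad(a\in A,\ 1\le i\le3)
\end{equation}
hold for $B_a=G_a$. A derivative of $G_a^{-1}$ is a sum of products of $G_a^{-1}$ and derivatives of $G_a$, with at least one derivative in each product. So \eqref{eq:deriv} holds for $G_a^{-1}$.

From $\psi'=n^{-1}\tr(G_a^{-1}G_a')$ and $|\tr B|\le\sqrt n\,\hs{B}$, we get $|\psi^{(i)}|\lesssim\sqrt{L/n}\le1$ for $1\le i\le3$. Since $\hs{G_a^{\pm1}}\lesssim\sqrt n$, the product rule now gives \eqref{eq:deriv} for $H_a$ and for $H_a^{-1}$.

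For symmetric $B$, the variable $Z^\top BZ$ has mean $\tr B$ and variance $2\hs{B}^2$. Its second moment is therefore at most $(n+2)\hs{B}^2$. Also, $\sup_Av^2\lesssim\int_A(v^2+v'^2)$ for $v\in C^1(A)$. Applying these facts to
\[
V_0:=\sup_{a\in A}|Z^\top(G_a^{-1})'Z|,\qquad V_1:=\sup_A|U'|,\qquad V_2:=\sup_A|U''|,
\]
we obtain
\begin{equation}\label{eq:sup}
\E V_0^2\lesssim nL,\qquad\E V_1^2+\E V_2^2\lesssim L .
\end{equation}

\emph{Step 3: proof of (i).}
Let $a\ne a_0$. Write $1+\delta_k$ for the eigenvalues of $G_a$, ordered as in Corollary~\ref{cor:KL}, and put $u_k=|\log(1+\delta_k)|/|a-a_0|$. The $\delta_k$ have a common sign and $1+\delta_k\asymp1$. By \eqref{eq:delta}, the $u_k$ therefore satisfy the hypotheses of Lemma~\ref{lem:spread}, uniformly in $a$ and $a_0$. The eigenvalues of $H_a$ are $e^{x_k}$, where $x_k=(a-a_0)(u_k-\bar u)$. The $x_k$ are uniformly bounded and sum to zero. Hence, for $n\ge n_0$,
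\begin{equation}\label{eq:contrast}
\varphi(a)-\varphi(a_0)=\sum_k(e^{x_k}-1-x_k)\gtrsim\sum_kx_k^2\gtrsim(a-a_0)^2L .
\end{equation}
Since $\Phi(\what a)\le\Phi(a_0)$, it follows that
\[
(\what a-a_0)^2L\lesssim U(a_0)-U(\what a)\le V_1|\what a-a_0| .
\]
Thus $|\what a-a_0|\lesssim V_1/L$, and \eqref{eq:sup} gives $\E(\what a-a_0)^2\lesssim1/L$. For $n<n_0$ this bound is trivial, because $L<n_0$ and $A$ is bounded.

By the mean value theorem,
\[
\Bigl|\frac{\what m}{m_0}-1\Bigr|\le\Bigl|\frac{|Z|^2}{n}-1\Bigr|+\frac{|\what a-a_0|\,V_0}{n}.
\]
By Cauchy--Schwarz, the expectation of the right side is $\lesssim n^{-1/2}+n^{-1}L^{-1/2}(nL)^{1/2}=2n^{-1/2}$.

\emph{Step 4: proof of (ii).}
We use Le Cam's two-point method. Take $a_1=a_-$ and $a_2=a_-+\eta L^{-1/2}$, where $0<\eta\le a_+-a_-$. By Corollary~\ref{cor:KL}, we can fix $\eta$, independently of $F$ and $m$, so that $J(F)\le1/2$. Pinsker's inequality bounds the total variation distance between the two laws by $1/2$. The test that selects the $a_j$ nearer to $\tilde a$ must then err with probability at least $1/4$ under one of the laws. Under that law, the squared error of $\tilde a$ has mean at least $\eta^2/(16L)$.

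\emph{Step 5: proof of (iii).}
Since $n\ge L\to\infty$, we may assume $n\ge n_0$. Differentiating $\det H_a=1$ gives $\tr(H_a^{-1}H_a')=0$, so
\[
\varphi'(a)=\tr\bigl[(I-H_a^{-1})H_a'\bigr].
\]
As $H_{a_0}'=n^{-1}(\tr G_{a_0}')I-G_{a_0}'$, this yields
\[
\varphi'(a_0)=0,\qquad\varphi''(a_0)=\hs{H_{a_0}'}^2=2\mathcal I,\qquad\mathcal I:=\mathcal I_F(a_0).
\]
By \eqref{eq:deriv} and \eqref{eq:contrast}, $\mathcal I\asymp L$. Integrating \eqref{eq:deriv} gives $\hs{I-H_a^{-1}}\lesssim\sqrt L$. Differentiating the formula for $\varphi'$ twice and using \eqref{eq:deriv} then gives $|\varphi'''|\lesssim L$ on $A$.

By (i), $\what a$ lies in the interior of $A$ with probability tending to one. On that event,
\[
0=\Phi'(\what a)=\Phi'(a_0)+(\what a-a_0)\Phi''(a^*)
\]
for some $a^*$ between $a_0$ and $\what a$. By (i) and \eqref{eq:sup},
\[
|\Phi''(a^*)-2\mathcal I|\lesssim L|\what a-a_0|+V_2=O_{\PP}(\sqrt L)=o_{\PP}(\mathcal I).
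\]
Finally, let $\omega_k$ be the eigenvalues of $H_{a_0}'$. They sum to zero, so $\Phi'(a_0)=\sum_k\omega_k(\zeta_k^2-1)$ with independent standard normal $\zeta_k$. We have $\max_k|\omega_k|\lesssim1$ and $\sum_k\omega_k^2=2\mathcal I\to\infty$. By Lyapunov's theorem, $\Phi'(a_0)/(2\mathcal I^{1/2})$ is asymptotically standard normal. The same is therefore true of
\[
\mathcal I^{1/2}(\what a-a_0)=-\frac{\Phi'(a_0)}{2\mathcal I^{1/2}}\,(1+o_{\PP}(1)).\qedhere
\]
\end{proof}

\end{document}
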